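# Weakly Approximating Knapsack via Soft Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weak approximation of Knapsack: given $n$ items and a capacity $t$, find a set of items of weight at most $(1+\varepsilon)t$ and profit at least $\mathrm{OPT}/(1+\varepsilon)$. This can be done in $\tilde O(n+(1/\varepsilon)^{7/4})$ time [Chen, Lian, Mao, and Zhang '25]. The known proof combines monotone $(\min,+)$-convolution with a Subset Sum algorithm based on additive combinatorics, a proximity bound, and an adaptive grouping of the items by efficiency. This raises a question.

> Does the exponent $7/4$ follow from monotone convolution and elementary arguments alone?

We show that it does. After standard color coding, our algorithm makes one bottom-up pass over a tree. Its analysis rests on two facts about convexity in the plane.

## 1 Introduction

An instance of Knapsack consists of a capacity $t$ and $n$ items, each with a weight and a profit. One wants a most profitable set of items among those of total weight at most $t$. Its profit is denoted by $\mathrm{OPT}$. The problem is NP-hard, and approximation schemes for it go back to Ibarra and Kim [IK75]. A feasible set of profit at least $\mathrm{OPT}/(1+\varepsilon)$ can be found in $\tilde O(n+(1/\varepsilon)^2)$ time [CLMZ24a, Mao24], and a recent preprint lowers the exponent to $1.981$ [CLMZ26].

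Much smaller exponents are known when the capacity may be slightly exceeded. A *weak approximation scheme* returns a set of weight at most $(1+\varepsilon)t$ and profit at least $\mathrm{OPT}/(1+\varepsilon)$. Such schemes run in $\tilde O(n+1/\varepsilon)$ time for Subset Sum [CLMZ24b] and in $\tilde O(n+(1/\varepsilon)^{3/2})$ time for Unbounded Knapsack [BC22].

For Knapsack itself, Chen, Lian, Mao, and Zhang [CLMZ25] reached the exponent $7/4$. Theirs is the only proof of this bound that we know of. It extends the Subset Sum scheme, which rests on additive combinatorics, to items of similar efficiency (profit-to-weight ratio) by two-dimensional FFT. It then splits the items into a head and a tail, divides both into groups with individual precisions, and controls the total error by a proximity bound. Color coding handles solutions with few items, and monotone convolution merges the results.

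**Our contribution.** We give a short proof of their theorem.

**Theorem 1.** *There is a randomized algorithm that runs in $\tilde O(n+(1/\varepsilon)^{7/4})$ time and, with high probability, returns a set of items of weight at most $(1+\varepsilon)t$ and profit at least $\mathrm{OPT}/(1+\varepsilon)$.*

Of the tools listed above, we keep only color coding and monotone convolution. The latter is the one result beyond textbook material that we use without proof. We need the algorithm of Chi, Duan, Xie, and Zhang [CDXZ22] in the rectangular form given by Bringmann, Dürr, and Polak [BDP24], whereas [CLMZ25] uses the square form.

### 1.1 Technical Overview

**Adding Sets of Points.** View a set of items as the point (weight, profit), and scale so that $t$ and $\mathrm{OPT}$ are roughly $1/\varepsilon$. Bringmann's color coding [Bri17] turns Knapsack into the evaluation of a shallow tree of sumsets and unions. Each node handles points whose coordinates are at most some bound $W$, and on each level these bounds sum to at most $T=\tilde O(1/\varepsilon)$.

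We can afford a constant error per level, hence an error of $W/T$ at such a node. Plain rounding to this precision leaves $T$ values in each coordinate. Monotone convolution then costs $\tilde O(T^{3/2})$ per node, however small $W$ is. We reduce this cost to $\tilde O(WT^{3/4})$.

**Errors That Do Not Add Up.** We let a discarded point be represented by a convex combination of retained points. The combination must match the point up to a tiny error $\eta$, but the profits of the combined points may differ by a much larger amount $\Delta$. When two sets are added, the errors $\eta$ add up and $\Delta$ does not grow.

This is a two-dimensional version of the approximation notion of Bringmann and Nakos [BN21], which in turn draws on older Subset Sum schemes such as [KMPS03]. That $\Delta$ does not grow is an instance of the Shapley–Folkman phenomenon [Sta69]. Mao [Mao24] exploits a similar property of sums of polygonal chains.

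**Soft Capacities.** To choose the retained points, we replace the capacity constraint by a quadratic penalty and keep one best point for each capacity on a grid of spacing $h$. A parabola stays within $h^2$ of its tangent over a distance $h$, and this gives $\eta=O(h^2)$. So the spacing can be about $\sqrt{W/T}$ instead of $W/T$. The penalized maximum is a one-sided Moreau envelope [Mor65], and the square-root saving is familiar from Dudley's approximation of convex bodies [Dud74].

**Two Ways to Add.** With this grid, two sets can be added in $\tilde O(W^{3/2}T^{1/2})$ time using convex polygons, or in $\tilde O(W^{1/2}T)$ time using monotone convolution. The smaller bound is at most the geometric mean $\tilde O(WT^{3/4})$. The Partition scheme of [BN21] also switches methods between the lower and upper levels of a tree, and it is the earlier work closest to our proof. What we add is the two-dimensional notion of approximation and the penalty, which lets one monotone convolution on a coarse grid produce such an approximation.

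### 1.2 Further Related Work

**Monotone Convolution.** Jin, Park, Saha, and Xu [JPSX26] give a deterministic algorithm for monotone convolution. Gokaj, Künnemann, Storandt, and Truschel [GKST26] show that the bounded monotone problem is equivalent to additively approximating the Pareto sum of two planar sets.

**Exact Algorithms.** Cygan, Mucha, Węgrzycki, and Włodarczyk [CMWW19] carried color coding over from Subset Sum to Knapsack. It was combined with monotone convolution in [BC22, BDP24]. Vaughn [Vau26] recently simplified several exact algorithms for Knapsack and Subset Sum.

### 1.3 Paper Outline

Section 2 defines our notion of approximation. Section 3 restates Knapsack as the evaluation of an expression. Section 4 introduces soft capacities and the two ways to add, and Section 5 proves Theorem 1. Two standard arguments, witness finding and color coding, are written out in the appendices.

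## 2 Preliminaries

We may assume that $\varepsilon\le 1$, that all weights and profits are positive, and that no weight exceeds $t$. Arithmetic operations have unit cost, and logarithms are binary. The notation $\tilde O$ hides factors polylogarithmic in $n+1/\varepsilon$, and all size parameters below are polynomial in $n+1/\varepsilon$. "With high probability" means with failure probability at most $(n+1/\varepsilon)^{-K}$, for a constant $K$ of our choice.

A *point* $x\in\mathbb R^2$ has *weight* $w(x)$ and *profit* $p(x)$ as its coordinates. Its *mass* is
$$s(x)=w(x)+p(x).$$
A point $z$ *dominates* $x$ if $w(z)\le w(x)$ and $p(z)\ge p(x)$. We write $A+B=\{x+y: x\in A,\ y\in B\}$. A finite set is *$W$-bounded* if it contains the origin and all its points have nonnegative coordinates and mass at most $W$.

We use the following textbook fact [BCKO08, Section 13.3]. Segments and single points count as polygons, a single point having one edge of length zero.

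**Fact 2.** *Let $P$ and $Q$ be convex polygons with $k$ vertices in total. Then $P+Q$ is a convex polygon with at most $k$ vertices. Each is the sum of a vertex of $P$ and a vertex of $Q$, and these sums can be listed in $O(k)$ time. Every boundary point of $P+Q$ lies on an edge of one of the two polygons translated by a vertex of the other.*

**Definition 3.** A *$\Delta$-patch* of a set $C$ is a finite set of points, each dominated by some point of $C$, whose profits differ by at most $\Delta$. We say that $C$ *$(\eta,\Delta)$-covers* $X$ if, for every $x\in X$, the point $x+(\eta,-\eta)$ lies in the convex hull of a $\Delta$-patch of $C$.

Translating a patch towards larger weight and smaller profit gives another patch. This has the following consequence.

**Observation 4.** *If a point lies in the convex hull of a $\Delta$-patch of $C$, then the same is true of every point that it dominates.*

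In particular, a cover remains a cover when $\eta$, $\Delta$ or $C$ is enlarged.

**Lemma 5.**

1. *If $C$ $(\eta,\Delta)$-covers $X$, then for every $x\in X$ some $z\in C$ has $w(z)\le w(x)+\eta$ and $p(z)\ge p(x)-\eta-\Delta$.*
2. *If $C_1$ $(\eta_1,\Delta_1)$-covers $X$ and $C_2$ $(\eta_2,\Delta_2)$-covers $C_1$, then $C_2$ $(\eta_1+\eta_2,\Delta_1+2\Delta_2)$-covers $X$.*
3. *If $C_i$ $(\eta_i,\Delta)$-covers $X_i$ for $i=1,2$, then $C_1+C_2$ $(\eta_1+\eta_2,\Delta)$-covers $X_1+X_2$, and $C_1\cup C_2$ $(\eta_1+\eta_2,\Delta)$-covers $X_1\cup X_2$.*

*Proof.* (1) Take a patch whose convex hull contains $x+(\eta,-\eta)$. Its lightest point has weight at most $w(x)+\eta$ and profit at least $p(x)-\eta-\Delta$. Let $z$ be a point of $C$ that dominates it.

(2) Let $x+(\eta_1,-\eta_1)\in\operatorname{conv}Y$ for a $\Delta_1$-patch $Y$ of $C_1$. By Observation 4, for each $y\in Y$ there is a $\Delta_2$-patch $Z_y$ of $C_2$ with $y+(\eta_2,-\eta_2)\in\operatorname{conv}Z_y$. All profits in $Z_y$ are within $\Delta_2$ of $p(y)-\eta_2$. Hence $\bigcup_y Z_y$ is a $(\Delta_1+2\Delta_2)$-patch of $C_2$, and its convex hull contains $x+(\eta_1+\eta_2,-\eta_1-\eta_2)$.

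(3) The claim on unions is immediate. For sums, let $x_i\in X_i$ and $q_i=x_i+(\eta_i,-\eta_i)\in\operatorname{conv}Y_i$, where $Y_i$ is a $\Delta$-patch of $C_i$. Start at $q_1+q_2$ and decrease the weight until the boundary of $\operatorname{conv}Y_1+\operatorname{conv}Y_2$ is reached. By Fact 2, the resulting point lies on a segment whose endpoints are in $Y_1+Y_2$ and differ in profit by at most $\Delta$. These endpoints form a $\Delta$-patch of $C_1+C_2$. Since the resulting point dominates $q_1+q_2$, Observation 4 completes the proof. ∎

For sequences $f,g$ indexed by $\{0,\dots,L\}$ and for $0\le k\le L$, let
$$(f\oplus g)(k)=\max_{0\le i\le k}\big(f(i)+g(k-i)\big).$$
An index $i$ attaining the maximum is a *witness* for $k$.

**Lemma 6** ([BDP24], extending [CDXZ22]). *For any $L,M\ge1$ and non-decreasing $f,g:\{0,\dots,L\}\to\{0,\dots,M\}$, the sequence $f\oplus g$ can be computed in $\tilde O(L\sqrt M)$ time with high probability.*

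The success probability in [BDP24] is brought to our standard by repetition and a majority vote. Appendix A derives the following by random sampling.

**Corollary 7.** *In the setting of Lemma 6, a witness for every $k\in\{0,\dots,L\}$ can be found in $\tilde O(L\sqrt M)$ time with high probability.*

## 3 Reducing the Problem

An *expression* is a rooted binary tree whose internal nodes are labeled $+$ or $\cup$. Each leaf $v$ carries a positive integer $W_v$, its *bound*, and a $W_v$-bounded set $V_v$, its *value*. At an internal node $v$, the value $V_v$ is the sumset or the union of the children's values, and the bound $W_v$ is the sum of their bounds. Thus $V_v$ is always $W_v$-bounded.

A *derivation* starts at the root, enters both children of each $+$ node and one child of each $\cup$ node, and picks one point in each leaf it reaches. The value of the root consists of the sums of the points so picked.

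> **The reduced problem.** Given an expression of height $D$ with root value $V$, compute a set $C\subseteq V$ such that for every $x\in V$ some $z\in C$ has $w(z)\le w(x)+D$ and $p(z)\ge p(x)-17D$. A derivation of any one point of $C$ must be available on request.

Let $N$ be a power of two, to be fixed in Section 5. Using the greedy 2-approximation [KPP04, Section 2.5], we scale weights and profits so that
$$t=N\qquad\text{and}\qquad N/2\le \mathrm{OPT}\le N .$$

**Lemma 8.** *In $\tilde O(n+N)$ time we can build an expression of height $O(\log(n+N))$, with root bound $\tilde O(N)$ and with $\tilde O(n+N)$ points in its leaves, such that:*

1. *Every derivation yields a set of distinct items whose total weight and profit form the derived point.*
2. *With probability at least $1-(n+N)^{-K}$, for a constant $K$ of our choice, the root value contains a point of weight at most $N$ and profit at least $\mathrm{OPT}-1$.*

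This is the two-layer color coding of [Bri17], together with a greedy treatment of tiny items. Appendix B gives the proof.

## 4 Algorithmic Ingredients

In this section $W$ is a positive integer and $1/h\ge2$ is an integer. Let $\Gamma$ be the set of multiples of $h$ in $[-1,W]$.

### 4.1 Covering by Soft Capacities

Let $\varphi(r)=(\max\{r,0\})^2$. The *score* of a point $x$ at a soft capacity $c$ is
$$\pi_c(x)=p(x)-\varphi(s(x)-c).$$
We penalize mass rather than weight so that slopes $\sigma\in[0,1]$ capture every trade-off between weight and profit. Indeed, up to scaling, the functions
$$\ell_\sigma=p-\sigma s=(1-\sigma)p-\sigma w\qquad(0\le\sigma\le1)$$
are all the nonzero linear functions that are non-decreasing in profit and non-increasing in weight.

The next lemma is the key step. It says that one nearly best point per soft capacity gives a cover whose error is quadratic in the grid spacing.

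**Lemma 9.** *Let $X$ be $W$-bounded. For each $c\in\Gamma$, let $z_c$ be a point such that*
$$\pi_c(z_c)\ge\pi_c(x)-3h^2\qquad\text{for all }x\in X\text{ with }c\le s(x)\le c+1 .\tag{1}$$
*Then $C=\{z_c:c\in\Gamma\}$ $(4h^2,4)$-covers $X$.*

*Proof.* Fix $x\in X$ and put $x'=x+(4h^2,-4h^2)$. If a point of $C$ dominates $x$, then $\{x'\}$ is a patch and we are done. Assume that no point of $C$ does.

For $\sigma\in[0,1]$, let $c$ be the largest multiple of $h$ not exceeding $s(x)-\sigma/2$, and let $r=s(x)-c$. Then $\sigma/2\le r<\sigma/2+h\le1$, so $c\in\Gamma$ and (1) applies to $x$. Write
$$y_\sigma=z_c,\qquad d=s(y_\sigma)-s(x),\qquad e=p(y_\sigma)-p(x).$$
The function $\varphi$ lies above its tangents: $\varphi(u)\ge\tau u-\tau^2/4$ for all real $u$ and all $\tau\ge0$. Hence (1) gives
$$e\ \ge\ \varphi(r+d)-r^2-3h^2\ \ge\ \tau d-(r-\tau/2)^2-3h^2\qquad\text{for all }\tau\ge0 .$$
We use three values of $\tau$.

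- With $\tau=\sigma$ we get $e-\sigma d\ge-4h^2$, that is, $\ell_\sigma(y_\sigma)\ge\ell_\sigma(x)-4h^2=\ell_\sigma(x')$.
- With $\tau=0$ we get $e>-2$.
- With $\tau=2$ we get $e>2d-2$. If $e\ge0$, then $w(y_\sigma)>w(x)$, because $y_\sigma$ does not dominate $x$. So $d>e$, and therefore $e<2$.

By the last two items, the finite set $Y=\{y_\sigma:\sigma\in[0,1]\}$ is a $4$-patch of $C$.

Suppose that no point of $\operatorname{conv}Y$ dominates $x'$. Then a line strictly separates $\operatorname{conv}Y$ from the closed quadrant of points dominating $x'$. So some linear function is bounded below on this quadrant and is strictly smaller on all of $Y$ than at $x'$. Being bounded below on the quadrant, it is a positive multiple of some $\ell_\sigma$. This contradicts the first item.

Thus a point of $\operatorname{conv}Y$ dominates $x'$, and Observation 4 finishes the proof. ∎

Exact maximizers are easy to find in a set that is given explicitly.

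**Lemma 10.** *Given a finite nonempty set $X$, a number $\kappa>0$, and $k$ real numbers $c$, we can find a maximizer of $p(x)-\kappa\varphi(s(x)-c)$ over $x\in X$ for each of these numbers, in total time $\tilde O(|X|+k)$.*

*Proof.* Sort the numbers, and sort $X$ by mass. If $s(x)\le s(y)$, then $\varphi(s(y)-c)-\varphi(s(x)-c)$ is non-increasing in $c$, since $\varphi$ is convex. So the position of the last maximizer is non-decreasing in $c$. Find it for the median $c$ by a scan. Then recurse on the smaller numbers with the points up to that position, and on the larger numbers with the points from that position on. Each of the $O(\log k)$ recursion levels costs $O(|X|+k)$. ∎

### 4.2 An Algorithm for Small Bounds

In the next two lemmas, $A$, $B$ and $A+B$ are $W$-bounded. Each output point is produced as an explicit sum of a point of $A$ and a point of $B$.

**Lemma 11.** *In $\tilde O(|A|+|B|+W^2/h)$ time we can compute a set $C\subseteq A+B$ of size $O(W^2/h)$ that $(8h^2,8)$-covers $A+B$.*

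*Proof.* Using Lemma 10, let $A'\subseteq A$ and $B'\subseteq B$ consist of one point of maximum score for each $c\in\Gamma$. Both sets have size $O(W/h)$. By Lemma 9 and Lemma 5(3), $A'+B'$ $(8h^2,4)$-covers $A+B$.

For $0\le i\le W$, let $A_i$ and $B_i$ be the points of $A'$ and $B'$ with profit in $[i,i+1)$, and compute their convex hulls. Let $C$ consist of the vertices of $\operatorname{conv}A_i+\operatorname{conv}B_j$, over all pairs of nonempty $A_i$ and $B_j$. By Fact 2, we have $C\subseteq A+B$, and both $|C|$ and the time to list $C$ are
$$O\Big(\sum_{i,j}(|A_i|+|B_j|)\Big)=O(W^2/h).$$
The vertices obtained from one pair form a $2$-patch of $C$ whose convex hull contains $A_i+B_j$. So $C$ $(0,2)$-covers $A'+B'$, and Lemma 5(2) gives the claim. ∎

### 4.3 An Algorithm for Large Bounds

**Lemma 12.** *In $\tilde O(|A|+|B|+W^{3/2}/h^2)$ time and with high probability, we can compute a set $C\subseteq A+B$ of size $O(W/h)$ that $(4h^2,4)$-covers $A+B$.*

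*Proof.* By Lemma 9, it suffices to find points $z_c\in A+B$ that satisfy (1) for $X=A+B$. For every multiple $a$ of $h$ in $[-1,W+1]$, use Lemma 10 to compute
$$F(a)=\max_{x\in A}\big(p(x)-2\varphi(s(x)-a)\big),\qquad G(a)=\max_{y\in B}\big(p(y)-2\varphi(s(y)-a)\big),$$
together with maximizers. Both functions are non-decreasing. Their values lie in $[-2,W]$, because $A$ and $B$ contain the origin.

Apply Corollary 7 to
$$f(i)=\Big\lfloor\frac{F(ih-1)+2}{h^2}\Big\rfloor,\qquad g(i)=\Big\lfloor\frac{G(ih-1)+2}{h^2}\Big\rfloor,$$
with $L=(W+2)/h$ and $M=(W+2)/h^2$. This takes $\tilde O(W^{3/2}/h^2)$ time.

Fix $c\in\Gamma$. A *split* is a pair $a,b\ge-1$ of multiples of $h$ with $a+b=c$. The witness for $k=(c+2)/h\le L$ gives a split $(a^*,b^*)$ that maximizes $F(a)+G(b)$ up to the rounding error $2h^2$. Let $z_c$ be the sum of the maximizers for $F(a^*)$ and $G(b^*)$. Since $\varphi(u+u')\le2\varphi(u)+2\varphi(u')$, every split $(a,b)$ satisfies
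$$\pi_c(z_c)\ \ge\ F(a^*)+G(b^*)\ \ge\ F(a)+G(b)-2h^2.\tag{2}$$

Now let $x\in A$ and $y\in B$ be such that $r=s(x+y)-c$ lies in $[0,1]$. We choose a split that shares the excess $r$ almost evenly. Let $a$ be a multiple of $h$ nearest to $s(x)-r/2$, and let $b=c-a$. Then
$$s(x)-a=r/2+\xi,\qquad s(y)-b=r/2-\xi,\qquad\text{where }|\xi|\le h/2 .$$
Both quantities are at most $1$, so $a,b\ge-1$ and $(a,b)$ is a split. As $\varphi(u)\le u^2$,
$$F(a)+G(b)\ \ge\ p(x+y)-2(r/2+\xi)^2-2(r/2-\xi)^2\ =\ \pi_c(x+y)-4\xi^2 .$$
Together with (2) and $4\xi^2\le h^2$, this proves (1). ∎

## 5 An Algorithm with Exponent 7/4

**Lemma 13.** *For an expression of height $D\ge1$ with root bound $T$ and with $m$ points in its leaves, the reduced problem can be solved in $\tilde O(D(m+T^{7/4}))$ time with high probability.*

*Proof.* Going bottom-up, we compute for every node $v$ a set $C_v\subseteq V_v$ that contains the origin.

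- At a leaf, $C_v=V_v$.
- At a $\cup$ node, $C_v$ is the union of the children's sets.
- At a $+$ node with bound $W$, put $h=1/\lceil3\sqrt{T/W}\,\rceil$. Add the children's sets by Lemma 11 if $W\le\sqrt T$, and by Lemma 12 otherwise. Then insert the origin.

We return the set at the root. Each point stores the one or two points it came from, so a derivation can be read off by following pointers. The tree has fewer than $2T$ nodes, so with high probability all calls to Lemma 12 succeed.

**Bounding the Time.** At a $+$ node we have $1/h=O(\sqrt{T/W})$. Therefore
$$W^2/h=O(W^{3/2}T^{1/2})=O(WT^{3/4})\quad\text{if }W\le\sqrt T,$$
$$W^{3/2}/h^2=O(W^{1/2}T)=O(WT^{3/4})\quad\text{if }W>\sqrt T.$$
Let $m_v$ be the number of points in the leaves below $v$. By induction, $|C_v|\le m_v+O(W_vT^{3/4})$ at every node, and so $v$ is processed in $\tilde O(m_v+W_vT^{3/4})$ time. Over the nodes of one depth, the $m_v$ sum to at most $m$ and the $W_v$ to at most $T$. Each depth thus costs $\tilde O(m+T^{7/4})$.

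**Bounding the Error.** We claim that if $v$ has height $j$, then $C_v$ $(jW_v/T,\,16j)$-covers $V_v$. This is clear at a leaf. At an internal node, induction and Lemma 5(3) show that the exact union or sumset of the children's sets $((j-1)W_v/T,\,16(j-1))$-covers $V_v$. This settles $\cup$ nodes. At a $+$ node we have $8h^2\le W_v/T$, so $C_v$ $(W_v/T,8)$-covers that sumset. Lemma 5(2) then gives the claim.

The set at the root therefore $(D,16D)$-covers the root value. By Lemma 5(1), it solves the reduced problem. ∎

*Proof of Theorem 1.* The expression of Lemma 8 has height $D=O(\log(n+N))$. We can therefore choose a power of two $N=\Theta(\frac1\varepsilon\log(n+\frac1\varepsilon))$ with $17D+1\le\varepsilon N/4$. Building the expression and applying Lemma 13 takes $\tilde O(n+N^{7/4})=\tilde O(n+(1/\varepsilon)^{7/4})$ time.

With high probability, the computed set contains a point of weight at most $N+D\le(1+\varepsilon)t$ and profit at least
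$$\mathrm{OPT}-1-17D\ \ge\ \mathrm{OPT}-\varepsilon N/4\ \ge\ (1-\varepsilon/2)\,\mathrm{OPT}\ \ge\ \mathrm{OPT}/(1+\varepsilon).$$
We take a most profitable computed point of weight at most $(1+\varepsilon)t$ and return the items of its derivation. ∎

## A Details of Witness Finding

We follow the sampling method for witnesses of matrix products [Sei95, AN96], which was applied to a slower monotone convolution algorithm in [GKST26]. Prefix maxima keep the sampled sequences monotone, so Lemma 6 can be used unchanged.

*Proof of Corollary 7.* Adding $1$ to $f$ does not change the witnesses, so assume $f\ge1$. For $S\subseteq\{0,\dots,L\}$, let
$$f_S(i)=\max\big(\{0\}\cup\{f(i'):i'\in S,\ i'\le i\}\big).$$
Then $f_S$ is non-decreasing, $f_S\le f$, and $f_S=f$ on $S$.

We claim that $(f_S\oplus g)(k)=(f\oplus g)(k)$ if and only if $S$ contains a witness for $k$. The "if" direction is clear. Conversely, suppose that $f_S(i)+g(k-i)=(f\oplus g)(k)$. Then $f_S(i)\ge f(i)\ge1$, so $f_S(i)=f(i')$ for some $i'\in S$ with $i'\le i$. Since $g(k-i')\ge g(k-i)$, the index $i'$ is a witness. Thus one call to Lemma 6 tests, for all $k$ at once, whether $S$ contains a witness.

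For each integer $j$ with $1\le j\le\log(L+1)+1$, draw $\Theta(\log(n+1/\varepsilon))$ sets $S$, including each index independently with probability $2^{-j}$. If $k$ has $u$ witnesses and $2^{j-1}\le u<2^j$, then such a set contains exactly one of them with probability $u2^{-j}(1-2^{-j})^{u-1}\ge1/6$. So with high probability, every $k$ has a unique witness in some drawn set.

For each drawn set and each bit position, test the subset of its indices that have a $1$ in that position. When the witness for $k$ in the drawn set is unique, the outcomes spell its binary digits. We check each resulting candidate against $(f\oplus g)(k)$ in constant time. In total we make $\tilde O(1)$ calls to Lemma 6. ∎

## B Details of the Reduction

*Proof of Lemma 8.* Fix an optimal solution $I^*$. Its total mass is at most $2N$, and so is the mass of every item. Let $\lambda=\Theta(\log(n+N))$ be an integer with $\lambda\ge4$ and $8N2^{-\lambda}\le(n+N)^{-K}$.

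**Tiny Items.** Sort the items of mass at most $1$ by non-increasing efficiency. Create one leaf with bound $2N$ that holds the sums of all prefixes of mass at most $2N$, including the empty prefix.

Let $J$ be the set of tiny items in $I^*$, and let $Q$ be the longest prefix with $p(Q)\le p(J)$. Then $p(Q)\ge p(J)-1$. The items of $Q\setminus J$ are at least as efficient as those of $J\setminus Q$ and have no more total profit, so $w(Q)\le w(J)$. In particular, the sum of $Q$ is in the leaf.

**Other Items.** For $1\le j\le\log(2N)$, class $j$ consists of the items with mass in $(2^{j-1},2^j]$. At most $k_j=4N/2^j$ of them belong to $I^*$. Throw the items of class $j$ independently and uniformly into $k_j$ buckets. There are at most $4N$ buckets in total.

Color the items of each bucket independently and uniformly with $\lambda^2$ colors, and do this $\lambda$ times. For a bucket of class $j$, let $A_{i,c}$ be a leaf with bound $2^j$ that holds the origin and the bucket's items of color $c$ in coloring $i$. The expression of the bucket is
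$$\bigcup_{i=1}^{\lambda}\big(A_{i,1}+A_{i,2}+\dots+A_{i,\lambda^2}\big).$$
The whole expression is the sum of the tiny leaf and all bucket expressions. Every sum and union is written as a balanced binary tree.

The height is $O(\log(n+N))$, and the root bound is $2N+4N\lambda^3\log(2N)$. There are $O(N\lambda^3)$ leaves, and each non-tiny item occurs in $\lambda$ of them. This gives the stated size and construction time.

**Correctness.** A derivation picks one prefix of the tiny items, one coloring per bucket, and at most one item per color. No item is picked twice, which proves the first property.

A bucket of class $j$ receives more than $\lambda$ items of $I^*$ with probability at most $\binom{k_j}{\lambda}k_j^{-\lambda}\le1/\lambda!\le2^{-\lambda}$. If it receives at most $\lambda$, then one coloring gives two of them the same color with probability at most $\binom\lambda2/\lambda^2\le1/2$. All $\lambda$ colorings do so with probability at most $2^{-\lambda}$.

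Hence, except with probability $8N2^{-\lambda}$, every bucket has a coloring in which its items from $I^*$ get distinct colors. In that case the root value contains the sum of $(I^*\setminus J)\cup Q$, which has weight at most $N$ and profit at least $\mathrm{OPT}-1$. ∎
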